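\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thmIntro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}

\title{$\forall\exists$-sentences in random groups: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Kharlampovich and Sklinos that, at density $d<1/16$, a $\forall\exists$-sentence holds with overwhelming probability in a random group exactly when it holds in nonabelian free groups. The proof is an induction on the rank of a free group. It uses combinatorics of words, small cancellation theory and Hilbert's basis theorem, and none of the machinery built for Tarski's problem.
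\end{abstract}

\section{Introduction}

The purpose of this paper is to give a direct proof of the following result of Kharlampovich and Sklinos \cite{KS2}.

\begin{thmIntro}\label{main}
Fix $0\leq d<1/16$. A $\forall\exists$-sentence in the language of groups holds with overwhelming probability in a random group of density $d$ if and only if it holds in a nonabelian free group.
\end{thmIntro}

The original proof runs the validation procedure for $\forall\exists$-sentences \cite{Sela4,KM2}, with its towers, formal solutions and termination argument. Each stage is transferred to the random group by the lifting theorem of \cite{KS1}, which rests on the shortening argument. Later work \cite{Mas1,Mas2,KMS} treats all $d<1/2$ and, in \cite{KMS}, all sentences, again through this machinery. We do not recover those extensions. On the other hand we use neither the validation procedure nor the lifting theorem, and no limit groups or real trees appear.

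To find a witness for a tuple $\bar b$ of the random group $\Gamma$, we write $\bar b$ as the image of a generating tuple $\bar c$ of a free group $\Phi$, find a witness for $\bar c$, and map it to $\Gamma$. Only an inequation can fail. If one does, then some $u\neq1$ in $\Phi$ dies in $\Gamma$, and we replace $\Phi$ by a \emph{free} quotient in which $u$ dies. The rank drops, so the process stops. The free quotient exists for three reasons:
\begin{itemize}
\item the witness can be assembled from boundedly many subwords of $\bar c$ (Proposition \ref{witness});
\item a relation of $\Gamma$ among boundedly many suitable words has bounded area (Proposition \ref{area});
\item boundedly many random relators, glued in boundedly many places, can be collapsed (Lemma \ref{collapse}).
\end{itemize}

These steps have precedents. Proposition \ref{witness} is close to the cut equations of \cite[Theorem 8]{KM1} and to the description of rigid solutions in \cite{Sela3}. Our short proof of it combines markers, as in \cite{Merz}, the observation that the parts of a solution which cross no cut may be changed freely \cite{PR}, and Noetherianity as in \cite{Guba}. Proposition \ref{area} is a variant of the canonical representatives of Rips and Sela \cite{RS}, built by coning off relators as in \cite{GS}. Folding graphs in the presence of generic relators goes back to Arzhantseva and Ol'shanskii \cite{AO}.

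\section{Preliminaries}

We fix $n\geq 2$, $0\leq d<1/16$ and the free group $\F=\langle e_1,\ldots,e_n\rangle$. Sentences may have coefficients in $\F$, which are read in a quotient of $\F$ through the quotient map. A quantity is \emph{bounded} if it has a bound depending only on $n$ and on the formula or the integer $K$ under discussion.

\subsection{The density model}

\begin{definition}
A \emph{random group of density $d$ at length $\ell$} is $\Gamma=\langle e_1,\ldots,e_n\mid\mathcal R\rangle$, where $\mathcal R$ is a list of $\lfloor(2n-1)^{d\ell}\rfloor$ independent, uniformly distributed reduced words of length $\ell$. A property holds \emph{with overwhelming probability} (w.o.p.) if its probability tends to $1$ as $\ell\to\infty$.
\end{definition}

A \emph{position} is an occurrence of a letter in a word. A \emph{match} is a pair of occurrences of equal or mutually inverse subwords; it identifies their positions in pairs. The next lemma is the usual counting argument (cf.\ \cite{Oll}).

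\begin{lemma}\label{count}
Fix $m\geq1$. W.o.p., for any $m$ relators and any family of at most $\ell^{2/3}$ matches among them, the equivalence relation generated on the $m\ell$ positions has more than $15m\ell/16$ classes.
\end{lemma}

\begin{proof}
There are at most $(2n-1)^{dm\ell}$ ways to choose the relators from the list, and $e^{o(\ell)}$ ways to place the matches. Fix a choice with at most $15m\ell/16$ classes and expose the letters one at a time. A letter that is not the first of its class is prescribed, and has the right value with conditional probability at most $1/(2n-1)$. So the total probability of failure is at most $e^{o(\ell)}(2n-1)^{(d-1/16)m\ell}$, which tends to $0$.
\end{proof}

The \emph{core} of a relator is its cyclic reduction. A \emph{piece} is a word read at two different places of the cyclic cores, where a place consists of a relator, a starting position and a direction. Put $\Delta=\lceil\sqrt\ell\,\rceil$. The \emph{window} of a position is the subword of length $2\Delta+1$ centred at it, when this exists.

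\begin{corollary}\label{generic}
Fix $K$. W.o.p.\ the following hold.
\begin{enumerate}
\item[(a)] Every generator occurs in a core, the cores satisfy $C'(1/6)$, and no core is covered by twelve pieces.
\item[(b)] The cores of any $m$ relators, $1\leq m\leq K$, contain at least $\ell/2$ positions whose windows occur, up to inversion, at no other position of these cores.
\end{enumerate}
\end{corollary}

\begin{proof}
In Lemma \ref{count}, fewer than $m\ell/8$ positions lie in classes with more than one element. Matching the two cancelling ends of a relator thus shows that its core is longer than $7\ell/8$. In particular the core of the first relator contains its middle half, which w.o.p.\ involves every generator.

Consider at most twelve pieces in one core; each gives at most three matches. Those that the core shares with itself cover fewer than $\ell/8$ positions. If the others are shared with $j$ other relators and cover $x$ positions, they leave at most $(j+1)\ell-x$ classes, so $x<(j+1)\ell/16$. Hence a single piece is shorter than $\ell/8$. Twelve pieces cover fewer than $14\ell/16$ positions, because $j\leq11$ if a piece of the first kind is present. This proves (a).

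The union of the repeated windows in $m$ cores is the union of $O(\sqrt\ell)$ of them. Matching each of these with another occurrence shows that the union has fewer than $m\ell/8$ positions. At least $m(3\ell/4-2\Delta)$ positions remain, which proves (b).
\end{proof}

\begin{remark}
Randomness is used only through Corollary \ref{generic}. So everything below also applies if $d=0$ is taken to mean a fixed number of random relators of length at most $\ell$: w.o.p.\ their lengths are $\ell-o(\ell)$, and the count above has room to spare.
\end{remark}

From now on we assume (a), and let $X$ be the Cayley complex of the presentation of $\Gamma$ by the cores. By (a) no core is a proper power, so $\Gamma$ acts freely on the faces of $X$. We use two standard consequences of $C'(1/6)$. First, $\Gamma$ is torsion-free \cite[Chapter V]{LS}. Second, the boundary of a face is an embedded convex cycle \cite[Section 2]{GS}, so two distinct faces that meet do so in a single vertex or a single piece.

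\subsection{Witnesses in free groups}

We put quantifier-free formulas in disjunctive normal form. A witness is then a solution of one of finitely many systems
$$\Sigma=1\ \land\ \Psi_1\neq1\ \land\ \cdots\ \land\ \Psi_q\neq1,$$
where $\Sigma=1$ is a finite system of equations. For reduced words, $u\equiv vw$ means that $u$ is the concatenation of $v$ and $w$, without cancellation.

\begin{lemma}\label{junction}
Let $\bar g$ solve a finite system $\Sigma=1$ without coefficients in a free group with a fixed basis. There are a set $U=U^{-1}$ of reduced words containing the entries of $\bar g$, and a list of \emph{junctions} $u\equiv vw$ with $u,v,w\in U$, both of size bounded in terms of $\Sigma$, with the following property. If a map $\theta$ from $U$ to a group respects inverses and satisfies $\theta(u)=\theta(v)\theta(w)$ for every junction, then $\Sigma(\theta(\bar g))=1$.
\end{lemma}

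\begin{proof}
By naming the prefixes of the words of $\Sigma$, reduce to relations $g_1g_2=g_3$. Each of them follows from three junctions $g_1\equiv\alpha\beta$, $g_2\equiv\beta^{-1}\gamma$, $g_3\equiv\alpha\gamma$. Add the junction $1\equiv1\cdot1$.
\end{proof}

The next lemma is classical \cite{Merz,Sac}; we include its proof.

\begin{lemma}\label{rank}
A $\forall\exists$-sentence that holds in $\F$ holds in $\F*\langle t_1,\ldots,t_m\rangle$, where the second factor is free.
\end{lemma}

\begin{proof}
Let $\bar c(\bar e,\bar t)$ be a value of the universal variables. Put $w_i=e_1e_2^{iL+1}e_1e_2^{iL+2}\cdots e_1e_2^{iL+L}e_1$, and let $\bar g$ be a witness in $\F$ for $\bar c(\bar e,\bar w)$. Apply Lemma \ref{junction} to the equations of the relevant disjunct, viewed as equations satisfied by $(\bar e,\bar w,\bar g)$. The number of junctions has a bound independent of $L$, and each junction is straddled by at most one subword $(e_1e_2^je_1)^{\pm1}$ with $j>0$. So for large $L$ we can write $w_i\equiv\alpha_ie_2^{j_i}\beta_i$, where $\alpha_i$ ends and $\beta_i$ begins with $e_1$, and no occurrence of $(e_1e_2^{j_i}e_1)^{\pm1}$ straddles a junction.

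Let $\theta$ replace the middle power in every such occurrence by $(\alpha_i^{-1}t_i\beta_i^{-1})^{\pm1}$. Then $\theta$ respects inverses and junctions, fixes $\bar e$, and sends $w_i$ to $t_i$. Hence $\theta(\bar g)$ solves the equations for $\bar c(\bar e,\bar t)$. It solves the inequations because the retraction $t_i\mapsto w_i$ sends it to $\bar g$.
\end{proof}

\begin{proposition}\label{witness}
For every quantifier-free formula $\varphi(\bar x,\bar y)$ without coefficients there is $N$ with the following property. Let $\Phi$ be a free group with a fixed finite basis, and let $\bar c$ be a tuple of reduced words generating $\Phi$. If $\Phi\models\exists\bar y\,\varphi(\bar c,\bar y)$, then there is a witness whose entries are products of at most $N$ powers of subwords of the entries of $\bar c$.
\end{proposition}

\begin{proof}
Let $\bar g$ be a witness, satisfying the disjunct $\Sigma=1\land\bigwedge_j\Psi_j\neq1$. Take $U$ and the junctions given by Lemma \ref{junction} for $(\bar c,\bar g)$. We will cut the words of $U$ into blocks so that only boundedly many blocks, all of the required form, are constrained by the junctions.

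Let $P$ be the set of nonempty subwords of the words $c_i^{\pm1}$. It contains every letter, since $\bar c$ generates $\Phi$. The \emph{norm} of a reduced word is the least number of words of $P$ whose concatenation it is. The norm does not increase on passing to subwords, and grows by at most one when a letter is added. Call a word \emph{periodic} if it is a prefix of $ppp\cdots$ for some $p\in P$.

\medskip\noindent\emph{Step 1: markers.} A \emph{marker} is a nonperiodic reduced word of norm at most $5$. We need two facts.

(i) \emph{A word of norm $s$ contains at most $s$ occurrences of a given marker $M$, and hence at most $s$ of $M^{-1}$.} Otherwise two occurrences start in the same factor from $P$. The word $p$ between their starting points lies in $P$, and $M$ is a prefix of $pM$. So $M$ is periodic.

(ii) \emph{If $w$ is periodic, $a$ is a letter, and $wa$ is reduced and nonperiodic, then $wa$ ends in a marker.} This is clear if $wa$ has norm at most $5$. Otherwise let $M$ be a suffix of norm $5$, and let $p\in P$ be a period of $w$. Suppose $M$ is periodic, with period $q\in P$. Then $|M|>|p|+|q|$, for otherwise $M$ would consist of $q$, a subword of $pp$ and $a$, and have norm at most $4$. Starting from the last letter of $M$, move back by $|q|$, back by $|p|$, and forward by $|q|$. We find that $a$ equals the letter $|p|$ places before it. So $wa$ is periodic, a contradiction.

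\medskip\noindent\emph{Step 2: blocks.} For $v\in U$, let $v^*$ be its shortest prefix of norm $6$, or $v$ itself if there is none. Write $v\equiv v^*v'$. If $v'$ is not periodic, its shortest nonperiodic prefix ends in a marker by (ii), and we \emph{select} one such marker. At most $|U|$ markers are selected. The \emph{break points} of a word are the two ends of each occurrence in it of a selected marker or its inverse. They cut the word into \emph{blocks}.

Let $h(v)$ be the shortest prefix of $v$ that contains $v^*$ and ends at a break point of $v$ or at the end of $v$. By construction, $h(v)$ consists of $v^*$, a periodic word, and at most one more letter. So every subword of $h(v)$ is a product of at most $6+3+1=10$ powers of elements of $P$.

Consider a junction $u\equiv vw$, and write
$$u\equiv v_0\,H\,w_0,\qquad H\equiv h(v^{-1})^{-1}h(w),\qquad J\equiv \bigl((v^{-1})^*\bigr)^{-1}w^*,$$
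where $J\subseteq H$ surround the junction point. An occurrence of a marker or its inverse that straddles this point has norm at most $5$, so it lies within $J$. Therefore $v_0$ and $w_0$ consist of whole blocks, and these are the same in $u$ as in $v$ and $w$. All break points of $u$, $v$ or $w$ interior to $H$ lie in $J$. They come from occurrences meeting $J$, and all those lie in a subword of $u$ of norm at most $5+12+5$. By (i), their number is bounded.

\medskip\noindent\emph{Step 3: a bounded system.} Introduce one variable for each word that occurs as a block, up to inversion, and let $\hat u$ be $u\in U$ spelled in these variables. By Step 2, for each junction the equation $\hat u=\hat v\hat w$ is equivalent to one of bounded length, involving only blocks inside $H$. No marker or inverse marker lies in $P$, so each $c_i$ has at most one block. Let $\Lambda(\bar x,\bar z)$ be the system formed by these bounded equations and the equations $x_i=\hat c_i$, and let $\bar s$ be the blocks named by $\bar z$. Then $\Lambda$ has bounded total length, $(\bar c,\bar s)$ satisfies it, and each entry of $\bar s$ is a product of at most $20$ powers of elements of $P$.

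Every remaining block can be written as a word in $\bar c$. Replace its variable by the same word in $\bar x$. The words $\hat g_i$ become a tuple $\bar\omega(\bar x,\bar z)$ with $\bar\omega(\bar c,\bar s)=\bar g$, and by Lemma \ref{junction},
\begin{equation}\label{implies}
\Lambda(\bar x,\bar z)\ \text{ implies }\ \Sigma\bigl(\bar x,\bar\omega(\bar x,\bar z)\bigr)=1\ \text{ in every group.}
\end{equation}

\noindent\emph{Step 4: bounding $\bar\omega$.} There are finitely many possibilities for the disjunct and for $\Lambda$; fix one. For each tuple of words $\bar\omega$ satisfying (\ref{implies}), the set
$$O_{\bar\omega}=\bigl\{(\bar x,\bar z)\text{ in }SL_2(\mathbb C)\ :\ \Psi_j(\bar x,\bar\omega(\bar x,\bar z))\neq1\text{ for all }j\bigr\}$$
is Zariski open. By Hilbert's basis theorem, finitely many of these sets have the same union as all of them. This finite list does not depend on $\Phi$ or $\bar c$. Embed $\Phi$ in $SL_2(\mathbb C)$. By Step 3, $(\bar c,\bar s)$ lies in the union, hence in $O_{\bar\omega'}$ for some $\bar\omega'$ from the list. Then $\bar\omega'(\bar c,\bar s)$ is a witness of the required form.
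\end{proof}

\subsection{Polygons of bounded area}

We now choose words for the elements of $\Gamma$ so that polygons have bounded area. The \emph{width} of a subset of the boundary of a face $A$ of $X$ is the least number of faces other than $A$ that cover it, possibly $\infty$. By Corollary \ref{generic}(a), $\partial A$ has width at least $13$.

An \emph{arc} of a van Kampen diagram $D$ is a maximal path whose inner vertices have valence two. It is \emph{exterior} if it lies in $\partial D$, and \emph{interior} otherwise. If $D$ has minimal area, the two cells along an interior arc map to distinct faces of $X$, so the image of the arc has width $1$ in either of them. Call a cell \emph{exposed} if it has one exterior and at most four interior arcs, or two exterior and at most two interior arcs.

\begin{lemma}\label{GB}
A diagram of minimal area with $s$ vertices of valence one and $t$ exposed cells has at most $3s+4t$ cells.
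\end{lemma}

\begin{proof}
We may assume that the diagram is neither a point nor a single cell, and erase the vertices of valence two. Give a corner of a cell the angle $2\pi/3$, $\pi/2$ or $0$ according as none, one or both of its arcs are exterior. The combinatorial Gauss--Bonnet formula \cite{MW} says that the curvatures $2\pi-\pi\chi(\mathrm{link})-\sum\angle$ of the vertices and $2\pi-\sum(\pi-\angle)$ of the cells add up to $2\pi$.

Vertices of valence one have curvature $\pi$, and the others have curvature at most $0$. A cell with $a$ exterior and $b$ interior arcs has curvature at most $2\pi-a\pi-\max(0,b-a)\pi/3$, and $b\geq13$ if $a=0$. This is at most $\pi$ for an exposed cell, and at most $-\pi/3$ for any other. The bound follows.
\end{proof}

Consider the graph whose vertices are the faces of $X$, two being adjacent when they meet. It is connected, since every edge of $X$ lies on a face. A \emph{chain} is a geodesic $A_0,\ldots,A_m$ in this graph. Any face meets at most three faces of a chain.

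For $0<i<m$ the faces $A_{i-1}$ and $A_{i+1}$ are disjoint. Removing them from $\partial A_i$ leaves two open arcs, the \emph{sides} of $A_i$, whose widths add up to at least $11$. The side of larger width is \emph{forbidden}; in case of a tie, we forbid the side containing the earlier position of the core. Thus a forbidden side has width at least $6$, and it depends only on $A_i$ and the unordered pair of its neighbours. We call $A_i$ \emph{wide} in the chain if both sides have width at least $4$. A \emph{bottleneck} of a chain is a face lying on every chain with the same ends.

\begin{lemma}\label{wide}
A wide face of a chain is a bottleneck.
\end{lemma}

\begin{proof}
Suppose $A$ is wide in a chain $\mathcal A$ and is missed by a chain $\mathcal A'$ with the same ends. Passing to subchains, we may assume that the two have only their ends in common, and so form a cycle of faces. Pick a vertex in each intersection of consecutive faces. In each face, join its two vertices by a reduced path along the boundary, choosing these paths so that the resulting loop has least area.

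Suppose this area is positive. By Lemma \ref{GB}, a minimal diagram for the cyclic reduction of the loop has an exposed cell. Let $B$ be its image. If an exterior edge of the cell came from a path chosen in $B$ itself, then rerouting that edge the other way round $B$ would lower the area. So the exterior edges lie in faces of the cycle other than $B$. At most six of these meet $B$, so $\partial B$ has width at most $10$, a contradiction.

Hence the loop is freely trivial. The path chosen in $A$ runs over a whole side, and always in one direction round $\partial A$. Each edge of this side therefore lies in another face of the cycle, necessarily a face of $\mathcal A'$. So the side has width at most $3$, a contradiction.
\end{proof}

For each unordered pair of faces with no bottleneck strictly between them, choose a chain joining them. We can do so equivariantly, since $\Gamma$ is torsion-free and acts freely on faces. A chain is \emph{normal} if it follows these choices between consecutive bottlenecks. Any two faces are joined by a normal chain, and two normal chains agree between any two faces that are bottlenecks of both.

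\begin{definition}
A path in $X$ is \emph{normal} if it crosses no edge twice, lies in the union of the faces of a normal chain, and avoids the forbidden sides of that chain. A \emph{normal word} is the label of a normal path.
\end{definition}

Subpaths, reverses and translates of normal paths are normal. So are single edges and boundaries of faces. The union of a chain stays connected when its forbidden sides are removed, so every element of $\Gamma$ is represented by a nonempty normal word (a core represents $1$).

\begin{proposition}\label{area}
A loop in $X$ made of at most $K$ normal paths bounds a diagram with at most $71K^2$ cells.
\end{proposition}

\begin{proof}
Take a diagram of minimal area. Its vertices of valence one are among the at most $K$ points where consecutive paths meet. At most $K$ exposed cells have one of these points inside an exterior arc. Every other exposed cell has one exterior arc in a path $\gamma$, and its second, if any, in a path $\gamma'$. (We allow $\gamma'=\gamma$, and take $\gamma'=\gamma$ if there is no second arc.) By Lemma \ref{GB}, it suffices to show that at most $16$ cells belong to a given pair $\gamma,\gamma'$. Let $\mathcal A,\mathcal A'$ be normal chains carrying these paths.

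No three of these cells have the same image. Otherwise some edge of that face would lie outside the images of their at most twelve interior arcs, and $\gamma$ and $\gamma'$ together would cross it three times. So it suffices to show that, apart from the ends of $\mathcal A$ and $\mathcal A'$, there are at most four images.

Let $A$ be such an image. If $A\notin\mathcal A$, then $\gamma\cap\partial A$ has width at most $3$. If $A\in\mathcal A$, it misses the forbidden side of $A$. The same holds for $\gamma'$ and $\mathcal A'$. If the cell had only one exterior arc, then $\partial A$ would have width at most $3+4$, or a forbidden side would have width at most $4$. So it has two exterior and at most two interior arcs, and we obtain the following.
\begin{itemize}
\item $A$ lies on both chains. Otherwise $\partial A$ has width at most $3+3+2$, or a forbidden side has width at most $3+2$.
\item Its forbidden sides in the two chains differ. Otherwise that side has width at most $2$.
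\item $A$ is wide in at least one of the chains. Otherwise each exterior arc lies in a side of width at most $3$ and two neighbouring faces, and $\partial A$ has width at most $5+5+2$.
\end{itemize}

Suppose there are five such faces $B_1,\ldots,B_5$, in this order along $\mathcal A$. As chains are geodesics, they occur along $\mathcal A'$ in the same or the reverse order, and exchanging the portions between $B_1$ and $B_5$ again gives chains. Hence each of $B_2,B_4$ is wide in some chain with the ends of $\mathcal A$, and in some chain with the ends of $\mathcal A'$. By Lemma \ref{wide} they are bottlenecks of both $\mathcal A$ and $\mathcal A'$. So these chains agree between $B_2$ and $B_4$, and $B_3$ has the same forbidden side in both, a contradiction.
\end{proof}

\subsection{Free approximations of a random group}

The free groups in our induction are fundamental groups of the following complexes.

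\begin{definition}
Take a rose whose petals are labelled by nonempty normal words, the first $n$ being $e_1,\ldots,e_n$, and finitely many disjoint discs whose boundaries are labelled by cores. The petals and the disc boundaries, viewed as paths, are the \emph{strands}. A \emph{gluing} identifies two subpaths of strands with equal or inverse labels. A \emph{pattern} is a connected $2$-complex $Y$ obtained by finitely many gluings, such that
\begin{enumerate}
\item[(P1)] the petals generate $\pi_1(Y)$;
\item[(P2)] no edge of $Y$ occupies the same position in two discs bearing the same relator.
\end{enumerate}
Its \emph{size} is the number of strands and gluings. A \emph{segment} of $Y$ is the image of a subpath of a strand, in either direction. The labels define a homomorphism $f:\pi_1(Y)\to\Gamma$.
\end{definition}

\begin{lemma}\label{collapse}
Fix $K$. W.o.p., for every pattern $Y$ of size at most $K$, the group $\pi_1(Y)$ is free, with a finite basis containing the petals $e_1,\ldots,e_n$. Moreover:
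\begin{enumerate}
\item[(a)] $f$ lifts to a homomorphism $\pi_1(Y)\to\F$ fixing $e_1,\ldots,e_n$;
\item[(b)] if a petal is written as a reduced word in this basis, then each subword is represented by a loop made of boundedly many segments.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that for every nonempty set $S$ of discs, some edge other than the petals $e_i$ is crossed exactly once in total by the boundaries of the discs in $S$.

Call a position of a strand \emph{near} if it is within $\Delta$ of an end of the strand or of a glued subpath. There are $O(K\Delta)$ near positions. A gluing applied to any other position carries its whole window along. For each relator occurring in $S$, choose one disc of $S$ bearing it, and consider the at least $\ell/2$ positions on these discs given by Corollary \ref{generic}(b). If a sequence of gluings takes one of them to a near position, then it has the same window, up to inversion, as the first near position in the sequence. Since their windows are distinct, this happens to only $O(K\Delta)$ of them. For large $\ell$, pick one to which it does not happen. All positions identified with it have the same window up to inversion. So none is a petal $e_i$ and, by Corollary \ref{generic}(b) and (P2), no other one lies on a disc of $S$. This gives the required edge.

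We can therefore order the discs as $D_1,\ldots,D_m$ and find edges $\epsilon_j$, different from the petals $e_i$, such that $\epsilon_j$ is crossed once by $\partial D_j$ and by no later disc. Collapsing $D_j$ through $\epsilon_j$, in this order, deformation retracts $Y$ onto a graph $G$ containing all the vertices. Choose a maximal tree $T$ of $G$. The edges outside $T$, which include the loops $e_i$, give the basis. Reading labels in $G$ gives (a).

For (b), note that the $1$-skeleton of $Y$ has first Betti number at most $K$, by (P1) and the collapse. Strands do not backtrack, so only the base point can have valence one. Cutting the $1$-skeleton at its branch points and at the ends of the strands thus leaves boundedly many arcs, each of which is a segment. Hence every reduced path in $T$ is made of boundedly many segments.

Now push a petal into $G$ by replacing, for $j=1,\ldots,m$, each crossing of $\epsilon_j$ by the rest of $\partial D_j$. At each stage, a prefix of the new path is homotopic in $Y$ to a prefix of the old path followed by at most two segments. So every prefix of the final path is homotopic to a path of at most $2m+1$ segments. Every prefix of the reduced word of the petal is represented by such a prefix followed by a reduced path in $T$. Finally, a subword is a quotient of two prefixes.
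\end{proof}

\begin{lemma}\label{kill}
For every $K$ there is $K'$ such that the following holds w.o.p. Let $Y$ be a pattern of size at most $K$, and let $u\in\ker f$ be a product of at most $K$ powers of loops, each made of at most $K$ segments. Then there are a pattern $Y'$ of size at most $K'$ and a label-preserving map $Y\to Y'$, sending petals to petals, which is onto on fundamental groups and kills $u$.
\end{lemma}

\begin{proof}
Suppose first that $u$ itself is a loop made of boundedly many segments. By Proposition \ref{area} it bounds a diagram $D$ with boundedly many cells. Since $D$ also has boundedly many vertices of valence one, it has boundedly many arcs. Subdivide these at the ends of the segments of $u$ and at the initial vertices of the cells. Add the cells of $D$ to $Y$ as new discs, and for each arc glue the two subpaths of strands that run along its two sides.

The result is $Y\sqcup D$ with $u$ identified with $\partial D$. Joining $u$ to $\partial D$ by an annulus instead would give the fundamental group $\pi_1(Y)/\langle\!\langle u\rangle\!\rangle$. Collapsing that annulus is a map with connected point preimages, so it is onto on fundamental groups. If two discs violate (P2), identify them, transferring the gluings of one to the other. This amounts to folding their boundaries together, starting from the common edge, and deleting a duplicate disc. So it is onto on fundamental groups, and it lowers the size. Repeating this, we reach a pattern $Y'$ as required.

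In general, let $u=p_1^{j_1}\cdots p_s^{j_s}$. For each $i$ add a petal $t_i$, labelled by a normal word for $f(p_i)^{j_i}$. Using the first case, kill in turn the product $t_1\cdots t_s$, the commutators $[t_i,p_i]$, and both $p_i$ and $t_i$ whenever $f(p_i)=1$. The resulting pattern $Y'$ has bounded size, so $\pi_1(Y')$ is free by Lemma \ref{collapse}. If $f(p_i)\neq1$, then the commuting elements $t_i$ and $p_i$ lie in a cyclic subgroup, on which $f$ is injective because $\Gamma$ is torsion-free. Thus $t_i=p_i^{j_i}$ in $\pi_1(Y')$ for every $i$. It follows that $\pi_1(Y)\to\pi_1(Y')$ is onto and kills $u$.
\end{proof}

\section{Main Theorem}

We can now carry out the induction described in the introduction.

\begin{theorem}\label{AE}
Let $d<1/16$. If a $\forall\exists$-sentence, possibly with coefficients, holds in $\F$, then it holds w.o.p.\ in a random group $\Gamma$ of density $d$.
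\end{theorem}

\begin{proof}
Write the sentence as $\forall\bar x\,\exists\bar y\,\varphi(\bar e,\bar x,\bar y)$, and let $k=|\bar x|$. Given $\bar b\in\Gamma^k$, let $Y_0$ be the rose with petals $\bar e$ and $\bar c$, where $\bar c$ is labelled by normal words for $\bar b$. Suppose we have a pattern $Y_i$, of size at most a number $K_i$ depending only on $n$, $\varphi$ and $i$, such that $\Phi_i=\pi_1(Y_i)$ is generated by the petals $(\bar e,\bar c)$.

By Lemma \ref{collapse}, $\Phi_i$ is the free product of $\F$ and a free group of finite rank. By Lemma \ref{rank} it satisfies the sentence. Apply Proposition \ref{witness} to the generating tuple $(\bar e,\bar c)$, written in the basis of Lemma \ref{collapse}. We get a witness $\bar g$, satisfying a disjunct $\Sigma=1\land\bigwedge_j\Psi_j\neq1$, whose entries are products of boundedly many powers of subwords of petals.

The tuple $f(\bar g)$ solves $\Sigma=1$ for $\bar b$. If it also solves the inequations, we have a witness in $\Gamma$ and we stop. Otherwise some $u=\Psi_j(\bar e,\bar c,\bar g)\neq1$ lies in $\ker f$. By Lemma \ref{collapse}(b), $u$ is a product of boundedly many powers of loops made of boundedly many segments. Lemma \ref{kill} then gives a pattern $Y_{i+1}$ of bounded size and an epimorphism $\Phi_i\to\Phi_{i+1}$ that kills $u$. Both groups are free, so by the Hopf property the rank strictly drops.

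The rank starts at $n+k$ and is never less than $n$, so we stop at some $i\leq k$. All the sizes met are bounded independently of $\ell$ and $\bar b$. Hence a single instance of Corollary \ref{generic} makes the argument valid for all $\bar b$ at once.
\end{proof}

\begin{theorem}\label{EA}
Let $d<1/16$. If an $\exists\forall$-sentence, possibly with coefficients, holds in $\F$, then it holds w.o.p.\ in a random group $\Gamma$ of density $d$.
\end{theorem}

\begin{proof}
After substituting words in $\bar e$ for the existential variables, we may assume that the sentence is $\forall\bar y\,\neg\varphi(\bar e,\bar y)$. Suppose that a tuple $\bar b$ of $\Gamma$ satisfies a disjunct $\Sigma=1\land\bigwedge_j\Psi_j\neq1$ of $\varphi$. Take the rose with petals $\bar e$ and $\bar c$, where $\bar c$ is labelled by normal words for $\bar b$, and kill the words of $\Sigma(\bar e,\bar c)$ by Lemma \ref{kill}. The resulting pattern has bounded size, so Lemma \ref{collapse}(a) sends $\bar c$ to a tuple of $\F$ that solves $\Sigma=1$ and projects to $\bar b$. This tuple solves the inequations because $\bar b$ does. That contradicts the truth of the sentence in $\F$.
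\end{proof}

The negation of a $\forall\exists$-sentence is an $\exists\forall$-sentence, so the two theorems combine as follows.

\begin{corollary}
Let $d<1/16$. The probability that a $\forall\exists$-sentence, possibly with coefficients, holds in a random group of density $d$ tends to $1$ if the sentence holds in $\F$, and to $0$ otherwise.
\end{corollary}

This proves Theorem \ref{main}. The choice of free group in its statement is immaterial, because all nonabelian free groups satisfy the same $\forall\exists$-sentences without coefficients \cite{Sac}.

\end{document}
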